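\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}

\title{Arithmeticity and commensurability of all tiling links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tiling link is an alternating link in a thickened surface whose diagram is a $4$--valent tiling by regular polygons. Futer and Kaplan-Kelly decided arithmeticity and commensurability for the right-angled tiling links, where every vertex has the pattern $[m,n,m,n]$. We decide both questions for all tiling links. A non-arithmetic commensurability class determines the tiling, except for one family of Euclidean tilings, where it determines exactly a periodic word in two letters. The main step shows that the commensurator preserves a standard horoball packing, even if the tiling has few symmetries. One consequence is an unconditional proof of a theorem that Champanerkar, Kofman, and Purcell obtained assuming a conjecture of Milnor.
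\end{abstract}

\maketitle

\section{Introduction}

Two hyperbolic $3$--manifolds are \emph{commensurable} when a finite cover of one is isometric to a finite cover of the other. A cusped manifold is \emph{arithmetic} when it is commensurable with a Bianchi orbifold. Thus the cusped arithmetic classes are indexed by imaginary quadratic fields. A non-arithmetic class has no such label, but Margulis \cite{Margulis} showed that it is governed by one discrete group, the commensurator.

This paper concerns \emph{tiling links}. Such a link $L\subset F\times I$ is alternating, and its diagram lifts to a $4$--valent tiling $T$ of $\mathbb S^2$, $\mathbb E^2$, or $\HH^2$ by regular polygons. We write $M(L)$ for the link exterior, doubled along its geodesic boundary when $F$ has genus at least $2$. Futer and Kaplan-Kelly \cite[Theorems 1.1 and 1.2]{FKK} determined the arithmetic members and the commensurability classes among \emph{right-angled} tiling links, for which all vertices have one type $[m,n,m,n]$. We remove this hypothesis. The tilings below may have several vertex types and any number of vertex orbits.

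\begin{theorem}\label{Thm:Arith}
Let $L$ be a tiling link with tiling $T$. Then $M(L)$ is arithmetic if and only if $T$ is one of the following:
\begin{itemize}
\item On $\mathbb S^2$: the octahedron $[3,3,3,3]$, the cuboctahedron $[3,4,3,4]$, or the triangular orthobicupola.
\item On $\mathbb E^2$: the square tiling $[4,4,4,4]$, or a tiling by triangles and hexagons.
\item On $\HH^2$: the $[4,6,4,6]$ tiling or the $[6,6,6,6]$ tiling.
\end{itemize}
\end{theorem}

The triangular orthobicupola is obtained by cutting the cuboctahedron along a great circle of edges and turning one half by $\pi/3$. The Euclidean case of Theorem~\ref{Thm:Arith} is due to Champanerkar, Kofman, and Purcell \cite[Theorem 4.1]{CKP}. The right-angled case is in \cite{FKK}, with the two spherical examples going back to Thurston and Hatcher \cite{Hatcher}.

The commensurability classification has a feature that is invisible among right-angled links. An \emph{$\sS$--strip} is a horizontal row of unit squares. An \emph{$\sH$--strip} has height $\sqrt3$, and consists of a horizontal row of hexagons touching at vertices, with triangles in the gaps. A \emph{strip tiling} is a periodic edge-to-edge stack of strips in which both kinds occur. Its \emph{word} is the bi-infinite sequence of letters $\sS,\sH$, up to shift and reversal. Since each $\sH$--strip can be slid by one unit, infinitely many tilings share each word.

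\begin{theorem}\label{Thm:Comm}
Let $L$ and $L'$ be tiling links, with tilings $T$ and $T'$. Then $M(L)$ and $M(L')$ are commensurable if and only if one of the following holds:
\begin{enumerate}
\item $T$ and $T'$ are isometric.
\item $T$ and $T'$ are strip tilings with the same word.
\item Each of $T,T'$ is the $[3,3,3,3]$, $[4,4,4,4]$, or $[6,6,6,6]$ tiling.
\item Each of $T,T'$ is the cuboctahedron or the triangular orthobicupola.
\item Each of $T,T'$ is a Euclidean tiling by triangles and hexagons.
\end{enumerate}
\end{theorem}

The periodic words $(\sH\sS^j)^\infty$ give the following corollary. It appears in \cite[Theorem 4.1]{CKP} conditionally on a conjecture of Milnor about the Lobachevsky function. Chesebro and DeBlois \cite{CD} found the same phenomenon among links in $S^3$, with a different field.

\begin{corollary}
The tiling links in $T^2\times I$ with invariant trace field $\Q(i,\sqrt3)$ fall into infinitely many commensurability classes.
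\end{corollary}

Goodman, Heard, and Hodgson \cite{GHH} showed how to read a non-arithmetic commensurability class from a horoball packing that is invariant under the commensurator. The difficulty is to find such a packing. In \cite{FKK} it comes from a one-cusped quotient orbifold, which the symmetries of a general tiling do not provide. Moreover, the obvious packing can be the wrong one, even for a manifold built from regular ideal tetrahedra and octahedra \cite[Section 3]{Mixed}. Every tiling link has a \emph{standard packing}, in which horoballs are tangent along the crossing arcs. The core of our argument yields:

\begin{theorem}\label{Thm:Packing}
Suppose $M(L)$ is non-arithmetic and $T$ is not a strip tiling. Then the commensurator of $\pi_1M(L)$ is the symmetry group of the standard packing.
\end{theorem}

For spherical and hyperbolic tilings, the proof compares all images of the standard packing under the commensurator, at a cusp where two of them differ the most. There, one pattern of full-sized horoballs must lie inside the other, and the meridians are too short to allow this. For Euclidean tilings we use Galois conjugation instead. As in \cite{FKK}, we do not consider the links with bigons that \cite{ACM,CKP} associate to tilings with $3$--valent vertices.

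\subsection{Organization}
Section~\ref{Sec:Cusps} describes the cusps of a tiling link and estimates its horoballs. Section~\ref{Sec:Arith} proves Theorem~\ref{Thm:Arith} and separates the non-arithmetic Euclidean links from the others. Section~\ref{Sec:Rigid} treats spherical and hyperbolic tilings, and Section~\ref{Sec:Torus} treats Euclidean ones. Theorems~\ref{Thm:Comm} and~\ref{Thm:Packing} are deduced in Section~\ref{Sec:Proofs}.

\section{Tiling links and their cusps}\label{Sec:Cusps}

\subsection{Polyhedral decompositions}

\begin{defn}
A \emph{tiling} $T$ is an edge-to-edge, $4$--valent tiling of $\mathbb X\in\{\mathbb S^2,\mathbb E^2,\HH^2\}$ by compact convex regular polygons with at least three sides, whose symmetry group is cocompact. Euclidean tilings have unit edges. Color the tiles in checkerboard fashion, and let $G_0$ be a torsion-free subgroup of finite index in the group of symmetries preserving color and orientation. The alternating link $L\subset(\mathbb X/G_0)\times I$ with diagram $T/G_0$ is a \emph{tiling link}. The manifold $M=M(L)$ is the complement of $L$ in $S^3$, in $T^2\times(-1,1)$, or the double of its complement in $F\times I$, according to $\mathbb X$. A \emph{strand} is an edge path of $T$ that leaves each vertex by the edge opposite to the one by which it entered.
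\end{defn}

Let $\ell$ be the edge length of $T$. Set $c=\cos(\ell/2)$, $c=1$, or $c=\cosh(\ell/2)$ in the three geometries. At a vertex of type $[n_1,n_2,n_3,n_4]$, let $2\theta_j$ be the angle of the $n_j$--gon. Trigonometry gives
\begin{equation}\label{Eq:Angles}
a_j:=2\cos(\pi/n_j)=2c\sin\theta_j,\qquad 0<\theta_j<\pi/2,\qquad \textstyle\sum_j\theta_j=\pi .
\end{equation}
Thus $c$ is determined by any one vertex, it increases with each $n_j$, and $c^2<2$. We have $1\le a_j<2$. Writing $\phi=(1+\sqrt5)/2$, the values of $a_j^2$ for $n_j=3,4,5,\dots$ are
\begin{equation}\label{Eq:List}
1,\quad 2,\quad \phi^2=2.618\ldots,\quad 3,\quad 3.246\ldots,\quad 3.414\ldots,\quad 3.532\ldots,\quad\ldots
\end{equation}

Define an ideal polyhedron $C$ as follows. If $c<1$, place $T$ on $\partial\HH^3$ and take the convex hull of its vertices. The center of the ball is the \emph{core} of $C$. If $c>1$, place $T$ on a plane in $\HH^3$, again called the \emph{core}, and take the convex hull of the perpendicular lines through the vertices. If $c=1$, place $T$ in $\C$ and take the convex hull of its vertices and the \emph{apex} $\infty$. In each case $C$ is a union of regular pyramids or drums, one for each tile, and its faces are regular ideal polygons.

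The complete hyperbolic structure on the link exterior is obtained from two copies of $C/G_0$ by the usual checkerboard gluing for alternating links. When $c>1$, one uses the half of $C$ on one side of the core. This is the decomposition into regular bipyramids of Adams, Calderon, and Mayer \cite[Theorem 4.4]{ACM}; see also \cite{AR} and \cite[Theorem 3.5]{CKP}. Hence $\HH^3=\widetilde M$ is tiled by copies of $C$, whose edges cover the crossing arcs. Reflection in a face exchanges the cores of the two adjacent copies. When $c>1$, reflection in any core lifts the doubling involution of $M$.

\subsection{Cusp diagrams}
We call the parabolic fixed points \emph{cusps}. Each cusp other than an apex belongs to a strand, and has a meridian $\mu_p\in\pi_1M$, defined up to inversion.

Choose horoballs at the vertices of $C$ that are equidistant from the core and tangent along the edges. When $c=1$, use horoballs of diameter $1$ and the horoball of height $1$ at the apex. These choices are symmetric on each face, so they agree under the gluing. The result is the \emph{standard packing} $\cH=\{H_p\}$. Let $\lambda(p,q)$ be the exponential of the signed distance from $H_p$ to $H_q$.

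The \emph{$p$--diagram} is the upper half-space picture in which $p=\infty$ and $H_p$ has height $1$. If $d_r$ is the diameter of $H_r$, then
\[
\lambda(p,r)=1/d_r,\qquad \lambda(q,r)=|q-r|^2/(d_qd_r).
\]
Suppose $p$ is not an apex. Let $V_p\subset\C$ be the set of cusps joined to $p$ by a crossing arc. The copies of $C$ at $p$ divide $\C$ into quadrilateral \emph{cells}, with corners in $V_p$, whose edges we call \emph{sides}. We regard $\mu_p$ as a vector of length $m_p$.

\begin{lemma}\label{Lem:Rows}
The $p$--diagram has the following structure.
\begin{enumerate}
\item The cell at a vertex $[n_1,n_2,n_3,n_4]$ has sides $a_1,\dots,a_4$. It is inscribed in a circle of radius $c$, whose \emph{center} is interior to the cell. The cells form the Delaunay decomposition of $V_p$.
\item $V_p$ is a union of \emph{rows} $z_j+\Z\mu_p$, indexed by the successive vertices of the strand. Consecutive rows are joined by a zigzag of sides, whose lengths $a_1,a_2$ come from the two tiles along the corresponding edge. These rows are $a_1a_2/2c$ apart, and $m_p=2c\sin(\theta_1+\theta_2)$. Each cell has a diagonal $\mu_p$.
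\item Place $t\in V_p$ at $0$. Then $z\mapsto1/\bar z$ converts the $p$--diagram into the $t$--diagram, and the four sides at $0$ are the same vectors $e_1,\dots,e_4$ in both. Up to sign, $\mu_p=e_1-e_2$ and $\mu_t=e_1-e_4$. These are the diagonals of the cell at the crossing of $p$ with $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A regular ideal $n_j$--gon meets its horospheres in arcs of length $a_j$. So each pyramid or drum contributes an isosceles triangle with base $a_j$ and apex angle $2\theta_j$, and its legs have length $c$. Since every cell has its circumcenter in its interior, the local Delaunay condition holds strictly. This proves (1).

In the checkerboard gluing, each passage of the strand through a crossing contributes one cell to the cusp torus. Two opposite corners lie on the arc at that crossing and differ by a meridian. The other two lie on the arcs at the preceding and following crossings. This gives (2).

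The inversion in (3) exchanges $H_p$ with $H_t$, and is a symmetry of each of the four faces containing the edge $pt$. The two strands pair these faces in the two possible adjacent ways. This gives (3).
\end{proof}

We will use a standard property of Delaunay decompositions: if $u,v\in V_p$ and the closed disk with diameter $[u,v]$ contains no other point of $V_p$, then $[u,v]$ is a side.

\begin{lemma}\label{Lem:Metric}
The following hold in the $p$--diagram.
\begin{enumerate}
\item The diagonals of a cell have lengths $2c\sin(\theta_1+\theta_2)$ and $2c\sin(\theta_2+\theta_3)$, and meet at angle $\theta_1+\theta_3$. For $\{i,j,k,l\}=\{1,2,3,4\}$,
\[
|\cos(\theta_i+\theta_j)|=\frac{|a_i^2+a_j^2-a_k^2-a_l^2|}{2(a_ia_j+a_ka_l)}<\frac35 .
\]
\item Distinct rows that are not consecutive are more than $m_p/2$ apart.
\item Opposite sides at a point satisfy $|e_1-e_3|^2=a_1^2+a_3^2+2a_1a_3\cos(\theta_2-\theta_4)$.
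\item Two points of $V_p$ not joined by a side are at least $\sqrt2$ apart, and more than $8c/5$ apart.
\item If $y$ is the midpoint of a side of length $\sqrt2$, and $u\in V_p$ is not an end of that side, then $|u-y|^2>1.28\,c^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas in (1) hold for every cyclic quadrilateral. The bound follows from $5(a_i^2+a_j^2)-6a_ia_j<16\le5(a_k^2+a_l^2)+6a_ka_l$ on $[1,2)^4$. By (1), the height of a cell over its meridian direction exceeds $\frac{8c}5\cdot\frac45>c$, proving (2). The angle between $e_j$ and $e_{j+1}$ is $\pi-\theta_j-\theta_{j+1}$, which gives (3).

For (4), take a closest pair $u,v$ not joined by a side. The disk with diameter $[u,v]$ contains a third point $q$, necessarily joined to both by sides. Hence $|u-v|^2\ge2$. If these two sides are adjacent at $q$, then $[u,v]$ is a diagonal. If they are opposite, (3) gives $|u-v|>2c\sin(\theta_1+\theta_3)$. Either way (1) applies.

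For (5), let $t_1,t_2$ be the ends. The graph of sides is bipartite, so $u$ is not joined to both. Thus $2|u-y|^2+1=|u-t_1|^2+|u-t_2|^2>1+(8c/5)^2$.
\end{proof}

\subsection{Sizes of horoballs}
Assume $c\ne1$, and let $o$ be the center of a cell. The core of the corresponding polyhedron is equidistant from $H_p$ and the horoballs at the corners. So it is the point at height $\sqrt{1-c^2}$ over $o$, or the hemisphere of radius $\sqrt{c^2-1}$ about $o$. In the second case $o$ is a cusp, the mirror image of $p$, and $d_o=c^2-1$. The midpoint $y$ of a side of length $\sqrt2$ is also a cusp. It is opposite to $p$ in a square face, and $d_y=1/2$.

The next proof adapts the reflection argument that \cite{FKK} uses to find canonical decompositions.

\begin{lemma}\label{Lem:Power}
For every center $o$ and cusp $r\ne p$, we have $d_r\le\big|\,|r-o|^2-c^2+1\big|$. Consequently $\lambda(p,r)\ge1$, with equality exactly when $r\in V_p$.
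\end{lemma}

\begin{proof}
Let $C_0$ be the polyhedron corresponding to $o$. A generic ray from $C_0$ to $r$ passes through polyhedra $C_0,\dots,C_k$, where $r$ is a vertex of $C_k$. The plane between $C_j$ and $C_{j+1}$ has $r$ on the side of $C_{j+1}$, and reflection in it exchanges their cores. So the signed distance from $H_r$ to the core of $C_j$ does not increase with $j$. Hence $H_r$ is at least as far from the core of $C_0$ as $H_p$ is. With $\rho=|c^2-1|^{1/2}$, the exponentials of these distances are $\big||r-o|^2-c^2+1\big|/(\rho d_r)$ and $1/\rho$. For the last claim, use a cell containing $r$ and recall that $c^2<2$.
\end{proof}

We call $p$ and $r$ \emph{adjacent} when $\lambda(p,r)=1$.

\begin{lemma}\label{Lem:Gap}
Assume $c^2>3/4$ and $c\neq1$. Suppose that $\lambda(p,r)\le2$, or that $\lambda(p,r)\le5/2$ and $c^2\le3/2$. Then $r\in V_p$, or $r$ is the midpoint of a side of length $\sqrt2$, or $c>1$ and $r$ is a center.
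\end{lemma}

\begin{proof}
Suppose not. The point $r$ lies in a right triangle whose vertices are a corner $t$, the midpoint $y$ of a side of length $a$ at $t$, and a center $o$.

If $|r-o|^2<c^2-1$, then $(c^2-1)d_r\le|r-o|^2\le c^2-1-d_r$. Thus $d_r\le1-1/c^2$. This is less than $1/2$, and at most $1/3$ if $c^2\le3/2$, a contradiction.

Otherwise, let $R=|r-t|$, so that $R^2\ge d_r\ge2/5$. Let $\psi$ be the angle at $t$ from $y$ to $r$. The chord of the circumcircle from $t$ through $r$ has length
\[
X=a\cos\psi+\sqrt{4c^2-a^2}\,\sin\psi,
\]
which increases with $\psi$. The triangle lies in the disk with diameter $[t,o]$, so $R\le X/2$. Lemma~\ref{Lem:Power} gives $2/5\le1-R(X-R)\le7/5-X\sqrt{2/5}$. Hence $X\le\sqrt{5/2}<1.6$, and $a\in\{1,\sqrt2\}$.

If $a=1$, then $R\cos\psi\le1/2$ gives $\cos^2\psi\le5/8$, so $X\ge\sqrt{5/8}+\sqrt{3/4}>1.6$. If $a=\sqrt2$, then $X<1.6$ forces $\psi<\pi/12$. Together with $R^2\ge2/5$ this gives $|r-y|^2<0.05$, whereas $|r-y|^2\ge d_rd_y\ge1/5$.
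\end{proof}

\begin{lemma}\label{Lem:Special}
Let $T$ be a tiling with $c\ne1$.
\begin{enumerate}
\item If some vertex meets three triangles, then $T$ is an antiprism (possibly the octahedron).
\item If some vertex meets two triangles and two squares, then $T$ is the cuboctahedron or the triangular orthobicupola.
\item If some vertex has type $[n,n,n,n]$, then every vertex does.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), equation \eqref{Eq:Angles} gives $c<1$. By the classification of spherical tilings by regular polygons \cite{LNP}, the $4$--valent ones are the antiprisms, four Archimedean solids, and the Johnson solids $J_{27}$, $J_{34}$, $J_{37}$, $J_{72}$--$J_{75}$. Both claims follow by inspection; $J_{27}$ is the triangular orthobicupola.

In (3), a neighboring vertex meets two $n$--gons and two tiles with $\theta_1+\theta_2=\pi/2$. Setting $\zeta_j=e^{2\pi i/n_j}$, this condition reads
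\[
\zeta_1(1+\zeta_2/\zeta_1)\big(1+1/(\zeta_1\zeta_2)\big)=2\cdot2\cos(2\pi/n).
\]
The right side is nonzero because $n\ne4$. Suppose $n_1<n_2$. For a root of unity $\eta\ne\pm1$, the $2$--adic valuation of $1+\eta$ is at most $1/2$, with equality only for $\eta=\pm i$. So both $1/n_1\pm1/n_2$ lie in $\{1/4,3/4\}$, which is impossible. Hence $n_1=n_2=n$, and (3) follows by connectedness.
\end{proof}

\section{Trace fields and arithmeticity}\label{Sec:Arith}

We use the following facts from \cite{MR}. The invariant trace field $k$ of a cusped manifold is a commensurability invariant, and it contains the cross-ratio of any four cusps. Integrality of all traces is also a commensurability invariant. The manifold is arithmetic exactly when $k$ is imaginary quadratic and the traces are integral. In that case $k$ determines the commensurability class.

By \cite[Lemma 3.3 and Theorem 4.1]{CKP}, every vertex of a Euclidean tiling has type $[3,3,6,6]$, $[3,6,3,6]$, $[3,4,4,6]$, $[3,4,6,4]$, or $[4,4,4,4]$. If only squares occur, or only triangles and hexagons, then $M$ is arithmetic with $k=\Q(i)$ or $\Q(\sqrt{-3})$, respectively. Otherwise $k=\Q(i,\sqrt3)$, and the traces are integral \cite[Section 3]{Mixed}.

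\begin{lemma}\label{Lem:Field}
For a cell with sides $a_j$ and area $A$, the field $k$ contains each $a_j^2$, the product $a_1a_2a_3a_4$, and $iA$. If $c>1$ and the traces are integral, then $m_p^2/(c^2-1)$ is an algebraic integer for every cusp $p$.
\end{lemma}

\begin{proof}
In Lemma~\ref{Lem:Rows}(3), the points $\infty,0,e_i,1/\bar e_j$ are cusps. So all $e_i\bar e_j$ lie in $k$, as do $\mu_p\bar\mu_t$ and its conjugate. This number has imaginary part $\pm2A$, and modulus $a_1a_3+a_2a_4$ by Ptolemy's theorem. This proves the first claim. For the second, lift meridians to matrices of trace $2$. Then $|\operatorname{tr}(\mu_p\mu_q)-2|=m_pm_q\lambda(p,q)$. Take $q$ to be a center in the $p$--diagram.
\end{proof}

\begin{prop}\label{Prop:J27}
The link group of the triangular orthobicupola is conjugate into $PSL_2(\Z[\sqrt{-2}])$.
\end{prop}

\begin{proof}
The group is generated by the meridians at the twelve vertices of the upper polyhedron, which are the Wirtinger generators. By Lemma~\ref{Lem:Rows}, the meridian at $v$ carries one neighbor of $v$ along the under-strand to the other.

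Write $\delta=\sqrt{-2}$. Place the equator, a regular ideal hexagon, at $\infty,0,\frac13,\frac12,\frac23,1$. We may assume that the equator passes under at $\infty$, and that the edge from $\infty$ to $0$ lies on two triangles. The cell at $\infty$ is a kite with corners $0,P,1,\bar P$, where $P=(1-\delta)/3$. Complex conjugation and the rotation $g(z)=(z-1)/(3z-2)$ preserve the polyhedron and the crossing information. They also normalize $PSL_2(\Z[\delta])$. So it suffices to check the meridians at $\infty$, $0$, and $P$. These send $0\mapsto1$, $\bar P\mapsto P$, and $\infty\mapsto g(P)=(4-\delta)/9$, respectively. They are
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\2\delta&1\end{pmatrix},\qquad
\begin{pmatrix}-\delta&1\\1-2\delta&2+\delta\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Arith}]
The listed tilings give arithmetic manifolds by \cite[Theorem 1.1]{FKK}, \cite[Theorem 4.1]{CKP}, and Proposition~\ref{Prop:J27}. Conversely, suppose $M$ is arithmetic and $c\ne1$. Since $k\cap\R=\Q$, Lemma~\ref{Lem:Field} shows that the tiles at each vertex form a multiset $\{m,m,n,n\}$ with $m,n\in\{3,4,6\}$. The pairs $(3,3)$, $(3,4)$, $(4,6)$, $(6,6)$ give $4c^2=2,3,5,6$, and the other pairs give $c=1$. So one pair occurs at all vertices. By Lemma~\ref{Lem:Special}, it remains to exclude a vertex of type $[4,4,6,6]$. The strand between its two squares has $m_p^2=24/5$. Then $m_p^2/(c^2-1)=96/5$, contradicting Lemma~\ref{Lem:Field}.
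\end{proof}

\begin{prop}\label{Prop:Separate}
If $M(L)$ and $M(L')$ are commensurable and non-arithmetic, and $T'$ is Euclidean, then $T$ is Euclidean.
\end{prop}

\begin{proof}
Suppose $c\ne1$. We know that $M(L)$ has integral traces and $k=\Q(i,\sqrt3)$. By Lemma~\ref{Lem:Field}, at each vertex all $n_j$ lie in $\{3,4,6,12\}$, an even number lie in $\{4,12\}$, and $A\in\Q(\sqrt3)$. Brahmagupta's formula is $16A^2=(\sum a_j^2)^2-2\sum a_j^4+8\prod a_j$. Apart from the multisets $\{m,m,n,n\}$ and those with $c=1$, the possibilities are:
\[
\begin{array}{l|l|r}
\text{tiles}&16A^2&\text{norm}\\ \hline
3,3,3,6&12+8\sqrt3&-48\\
3,6,6,6&44+24\sqrt3&208\\
4,4,4,12&45+24\sqrt3&297\\
4,12,12,12&81+48\sqrt3&-351\\
4,6,6,12&69+36\sqrt3&873\\
3,6,12,12&52+32\sqrt3&-368\\
3,4,6,12&49+16\sqrt3&1633
\end{array}
\]
None of these norms is a square. For $\{m,m,n,n\}$ we have $A=4\cos(\pi/m)\cos(\pi/n)$, which leaves $(m,n)=(3,3),(6,6),(4,12),(12,12)$. The first two are arithmetic by Lemma~\ref{Lem:Special}(3). In the last two, some strand has $m_p=2c$. Then $m_p^2/(c^2-1)$ is $4+16/\sqrt3$ or $4+8/\sqrt3$, and neither is an algebraic integer.
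\end{proof}

\section{Horoball packings and commensurability}\label{Sec:Rigid}

When two manifolds are commensurable, we always position their groups so that they share a subgroup of finite index. The two groups then have the same cusps and the same commensurator $\Gamma$. In the non-arithmetic case, $\Gamma$ is discrete and contains both with finite index \cite{Margulis}.

Given two packings $\cH,\cH'$ on these cusps, let $s_p$ be the factor by which lengths on $\partial H'_p$ exceed lengths on $\partial H_p$. Primes refer to $\cH'$ throughout. Thus
\begin{equation}\label{Eq:Scale}
\lambda'(p,q)=\lambda(p,q)/(s_ps_q).
\end{equation}

\begin{theorem}\label{Thm:Rigid}
Suppose $M(L)$ and $M(L')$ are commensurable and non-arithmetic, and neither tiling is Euclidean. Then their standard packings coincide.
\end{theorem}

We assume for the rest of this section that the packings differ, and seek a contradiction.

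\subsection{Extremal triples}
The $\Gamma$--orbits of the two packings form a finite family. Every member is the standard packing of a tiling link group inside $\Gamma$. The factors $s_p$, over all ordered pairs of members and all cusps, take finitely many values. Let $s>1$ be the largest. Call $(\cH,\cH',p)$ \emph{extremal} if $\cH,\cH'$ are members with $s_p=s$.

Let $\cH^-$ consist of the smallest horoball at each cusp among all members, and define $\lambda^-$ accordingly. Then $\cH^-$ is $\Gamma$--invariant and $\lambda\le\lambda^-$. In an extremal triple, $H_p=H_p^-$.

Given an extremal triple, we work in the $p$--diagram of $\cH$. Write $V=V_p$, and let $V'$ be the set $V'_p$ drawn in this diagram. The meridian $\mu'_p$ acts as a translation $\tau$, where $|\tau|=m'/s$ and $m'=m_p'\le2c'$. Set $U=V+\Z\tau$.

\begin{lemma}\label{Lem:Extremal}
Every extremal triple has the following properties.
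\begin{enumerate}
\item $U\subset V'$, and $(\cH',\cH,t)$ is extremal for every $t\in V$.
\item $\lambda^-(p,r)\ge s$ for all $r\ne p$, with equality on $U$. In particular, $d_r\ge1/s$ on $U$.
\item $s(c^2-1)\le1$. If equality holds, all centers of cells of $V$ lie in $V'$.
\item Neither tiling has a vertex as in Lemma~\ref{Lem:Special}. Hence $c^2,c'^2>3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in V$ we have $1\le\lambda'(p,t)=1/(ss_t)\le1$, since $s_t\ge1/s$. So $t\in V'$ and $s_t=1/s$. As $\tau$ preserves $V'$, (1) follows. It also follows that $\lambda^-(p,t)=s$, and $\tau$ preserves $\lambda^-$. In general $\lambda^-(p,r)\ge s\lambda'(p,r)\ge s$, and equality forces $r\in V'$. This proves (2).

If $c>1$, reflection in a core lies in $\Gamma$ and preserves $\cH$. So a center $o$ has $H_o=H_o^-$, and $\lambda^-(p,o)=1/(c^2-1)$. This proves (3).

The tilings in Lemma~\ref{Lem:Special}(2) are arithmetic. For an antiprism or an $[n,n,n,n]$ tiling, color-preserving rotations act transitively on strands. Together with the reflections in cores, they show that the stabilizer of $\cH$ in $\Gamma$ is transitive on cusps. Then $H_p=H_p^-$ implies $\cH=\cH^-$, contradicting $s_t<1$. By (1), the same applies to $\cH'$. Finally, $c^2=3/4$ for two triangles and two squares, and $c$ increases with the tiles.
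\end{proof}

\begin{lemma}\label{Lem:Rect}
If $U=V$, then $V$ is a rectangular lattice and $\tau$ is a side of the rectangle.
\end{lemma}

\begin{proof}
The set $V$ is a union of rows of $V'$. Suppose it contains two consecutive rows. A cell of $V'$ with three corners in these rows has a circumcircle that is a Delaunay circle of $V$, so its fourth corner lies in $V$. By induction $V=V'$.

In that case, the sides $e_j$ at $t\in V$ become $se_j$ when measured by $\cH'$. In the $t$--diagram of $\cH$, the set $V'_t\subset V_t$ therefore contains the points $s^2e_j$. Two of them differ by $s^2\mu_t$, so $s^2\in\Z$. Then $a_j=a_j'/s<\sqrt2$ for all $j$, contradicting Lemma~\ref{Lem:Extremal}(4).

Hence $V$ contains no two consecutive rows of $V'$. By Lemma~\ref{Lem:Metric}(2), the disk with diameter $[t,t+\tau]$ contains no other point of $V$, so $\tau$ is a side. It carries each row of $V$ to a consecutive row. Thus $V$ is a lattice, and its cells are cyclic parallelograms.
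\end{proof}

\subsection{Translation by the other meridian}
In this subsection we fix an extremal triple with $c'\le c$, and prove that $U=V$.

\begin{lemma}\label{Lem:Three}
Let $t\in V$ and $r=t\pm\tau$. Then $r\in V$, or $r$ is adjacent to $t$, or else $r$ is a center, $c^2\ge3/2$, and $s=1/(c^2-1)$.
\end{lemma}

\begin{proof}
If $c^2>3/2$, then $\lambda(p,r)\le s\le1/(c^2-1)<2$, and Lemma~\ref{Lem:Gap} applies.

Suppose $c^2\le3/2$ and $r$ is adjacent to neither $p$ nor $t$. We have
\[
\lambda(p,r)\lambda(t,r)=|\tau|^2/d_r^2\le m'^2\le4c^2 .
\]
Write $\{p,t\}=\{u,v\}$ with $\lambda(u,r)\le2c<5/2$. In the $u$--diagram, the inequality reads $|r-v|\le2cd_r$. By Lemma~\ref{Lem:Metric}(5), $r$ is not the midpoint of a side of length $\sqrt2$. So $r$ is a center, and $c\le|r-v|\le2c(c^2-1)\le c$. Therefore $c^2=3/2$, $\lambda(u,r)=2$, and $\lambda(v,r)=3$. Since $\lambda(p,r)\le s\le2$, we get $u=p$ and $s=2$.
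\end{proof}

\begin{lemma}\label{Lem:Long}
We have $|\tau|\ge1$.
\end{lemma}

\begin{proof}
Suppose $x=1/|\tau|>1$. By Lemma~\ref{Lem:Three}, both points $t\pm\tau$ are adjacent to $t$, for every $t\in V$. Pass to the $t$--diagram as in Lemma~\ref{Lem:Rows}(3). These points become $\pm\xi\in V_t$, where $\xi=x^2\tau$ has length $x$. By Lemma~\ref{Lem:Metric}(4) and \eqref{Eq:List}, we have $2\le x^2=\lambda(p,t+\tau)\le s=m'x$. Hence $x\le m'\le2c$ and $x^2(c^2-1)\le1$. These imply
\begin{equation}\label{Eq:x}
x^2\le2cx\le\min(4c^2,\,2+2\sqrt2).
\end{equation}

\emph{Step 1. For each $t$ and each sign, the segment $[0,\pm\xi]$ in the $t$--diagram is of one of the following kinds:}
\begin{itemize}
\item[(a)] \emph{a side;}
\item[(b)] \emph{a diagonal cutting off two unit sides, so that $x^2=4-1/c^2$;}
\item[(c)] \emph{the segment spanned by two unit sides that are opposite at a point, so that $3<x^2\le4$.}
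\end{itemize}
Consider $+\xi$, and number the rows of $V_t$ so that $0$ is in row $0$ and $\xi$ is in row $j\ge0$.

Suppose $j\ge3$. Adding the three row spacings in Lemma~\ref{Lem:Rows}(2), we find a cell with $2a_1a_2+a_3a_4\le2cx$. If $a_1=a_2$, the left side equals $4c^2(1+\cos\theta_3\cos\theta_4)$, contradicting \eqref{Eq:x}. Otherwise \eqref{Eq:x} lets us assume $a_1=1$, $a_2\ge\sqrt2$, and $a_3a_4\le2$. Then $a_1^2+a_2^2<2a_2+1\le4c^2$, so $\theta_1+\theta_2<\pi/2<\theta_3+\theta_4$. Hence
\[
2a_2+a_3a_4\le4c^2\le a_3^2+a_4^2<2a_3a_4+1.
\]
It follows that $a_2=\sqrt2$, that $4c^2>4\sqrt2-1>4.5$, and that one of $a_3,a_4$ equals $1$. But then $\sum\theta_i<29^\circ+42^\circ+29^\circ+71^\circ<180^\circ$. So $j\le2$.

Since $\mu_t$ preserves $\cH^-$, along any row $\lambda^-(p,\cdot)$ is proportional to the squared distance from $0$. By Lemma~\ref{Lem:Extremal}(2), $\xi$ is a nearest nonzero point of its row. If $j=0$, it gives a diagonal. If $j=1$, it gives a side. If $j=2$, it is $\nu$ or $\nu\pm\mu_t$, where $[0,\nu]$ is a diagonal; the latter two points are reached by two opposite sides.

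Suppose $[0,\xi]$ is a diagonal. The cusp $t+2\tau$ appears at $\xi/2$, with diameter at least $x^2/4s=x/4m'$. Lemma~\ref{Lem:Power} gives $|4-x^2|\ge x/m'$. If $x>2$, this contradicts $x^2-4\le4(c^2-1)\le4/(m'x)$. So $x^2+x/2c\le4$. Write $x=2c\sin\Theta$ with $\Theta=\theta_1+\theta_2\le\pi/2$. Then
\[
a_1^2+a_2^2+2a_1a_2\cos\Theta+\sin\Theta\le4 .
\]
Thus $a_1^2+a_2^2\le3$, with equality only if $\Theta=\pi/2$ and $c^2=3/4$. So $a_1=a_2=1$, which is (b).

Suppose $[0,\xi]$ is spanned by opposite sides of lengths $a_1,a_3$. We use Lemma~\ref{Lem:Metric}(3). Here $|\theta_2-\theta_4|<\pi/3$, because the sines have ratio less than $2$. If $a_1=a_3=1$, we have (c). Otherwise $4c^2\ge x^2>3+\sqrt2$, so $c^2>1.1$. Then $|\theta_2-\theta_4|<\arcsin(1/c)-\arcsin(1/2c)<\pi/4$ and $x^2>5$, contradicting \eqref{Eq:x}.

\smallskip
\emph{Step 2. In suitable coordinates $V=a\Z+ib\Z$, and either $\xi=a\ge\sqrt2$, or $a=1$ and $\xi=2$.}

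If two points of $V$ differ by $\xi=x^2\tau$, they lie in one row of $V'$, so $x^2\in\Z$. Thus if (a) occurs once, then $x^2\in\{2,3\}$. This excludes (b) and (c). So $\pm\xi$ are sides at every point of $V$, and $V$ is a rectangular lattice as in Lemma~\ref{Lem:Rect}.

Suppose (a) never occurs. Choose a side $q$ at a point of $V$ with $|q|=|\xi-q|=1$. At every point of $V$, one of $q,\xi-q$ is a side, and so is one of $-q,q-\xi$. If $x=2$, then $\xi=2q$. If $x\ne2$, then $x^2\notin\Z$, so no two sides at a point differ by $\xi$. In both cases, $q$ is a side at a point exactly when $-q$ is. Hence $V$ contains a line of unit sides, which meets every row. So $V=\Z+ib\Z$ with $q=1$, and $m_t^2=4c^2=1+b^2$.

In case (b) we compute $\tau=\frac12\pm\frac{i}{2b}$. The discrete group $U$ then contains $ib$ and $i/b$, so $b^2\in\Q$. Thus $b^2\in\{1,2,3\}$, which is impossible because $c^2>3/4$ and $c\ne1$. In case (c), the equality $m_t=2c$ gives $\theta_1+\theta_2=\theta_3+\theta_4$ at the middle point, while $\theta_1=\theta_3$. So $\theta_2=\theta_4$ and $x=2$.

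\smallskip
\emph{Step 3. The contradiction.}
Take $t=0$. We may assume that $\mu=\mu_t=a+ib$. The cusp $w=\mu_t(p)$ lies at $1/\bar\mu$ in the $p$--diagram. Since $H_w=H_w^-$, we have $\lambda^-(p,w)=|\mu|^2$. So the cusp $u=w-\tau$ satisfies $\lambda(p,u)\le|\mu|^2$, and
\[
1\le\lambda(t,u)\le|\mu|^2\,|1/\mu-1/\xi|^2=|\xi-\mu|^2/x^2 .
\]
The right side is $b^2/a^2$ if $\xi=a$, and $c^2$ if $\xi=2$. In both cases it is less than $2$. A center has $\lambda\ge s\ge2$, so Lemma~\ref{Lem:Gap} shows that $u$ is adjacent to $t$. That is, $V_t$ contains $\eta=\mu\xi/(\xi-\mu)$. Reversing both translations shows that $-\eta\in V_t$ too.

If $\xi=a$, then $b\ge a$ and $-\eta=a-ia^2/b$. This point lies on the chord from $a$ to $a-ib$ of the Delaunay circle through $0,a,-ib$. It must be an end of that chord, so $a=b$. This contradicts Lemma~\ref{Lem:Extremal}(4).

If $\xi=2$, then $\eta=2\mu/\bar\mu$. The points $\xi,-\eta\in V_t$ differ by $\mu/c^2$. So $1/c^2\in\Z$, which is again impossible.
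\end{proof}

\begin{prop}\label{Prop:Invariant}
If $c'\le c$, then $U=V$.
\end{prop}

\begin{proof}
Suppose not. By Lemmas~\ref{Lem:Three} and~\ref{Lem:Long}, after choosing the sign of $\tau$, some $o=t+\tau$ with $t\in V$ is the center of a cell $Q$. Moreover $c^2\ge3/2$ and $s=1/(c^2-1)$. All centers of cells of $V$ lie in $V'$.

We claim that $|\tau|=c$. The segment $[t,o]$ is a diagonal of a cell of $V'$. If $z$ is the center of that cell, then $t$ and $o$ are nearest points of $V'$ to $z$. The reflections of $o$ in the sides of $Q$ are centers, so they lie in $V'$. Hence $z\in Q$. Now $Q$ meets only those Voronoi cells of $V$ that belong to its own corners. So $t$ is a corner of $Q$, proving the claim.

If $c^2=3/2$, then $m'=sc=2c$. So $c'=c$, and $T'$ has a vertex with $a_1^2+a_2^2=a_3^2+a_4^2=6$. By \eqref{Eq:List} its type is $[6,6,6,6]$, which is excluded. Thus $c^2>3/2$ and $s<2$.

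Every center is more than $1/\sqrt2$ from the boundary of its cell, so distinct centers are more than $\sqrt2>c$ apart. By Lemma~\ref{Lem:Gap}, $t+2\tau\in V$. Hence $2\tau$ is a diagonal of $Q$ and a diameter of its circle. Label the sides so that $a_1^2+a_2^2=a_3^2+a_4^2=4c^2>6$. Then all $a_j\ge\phi$, and Lemma~\ref{Lem:Metric}(1) gives
\begin{equation}\label{Eq:Cos}
|\cos(\theta_i+\theta_j)|<(8-2\phi^2)/4\phi^2<0.264\qquad(i\ne j).
\end{equation}

Let $u$ be an end of the meridional diagonal of $Q$, so that $Q$ has diagonals $\mu_p$ and $\mu_u$. Consider the extremal triple $(\cH',\cH,u)$.

Suppose $\mu_u$ preserves $V'_u$. By Lemma~\ref{Lem:Rect}, its cells are rectangles with a side parallel to $\mu_u$. One diagonal of such a rectangle is $\mu'_p$, which is parallel to a diagonal of $Q$. So the diagonals of $Q$ meet at the angle between a side and a diagonal of the rectangle. The cosine of that angle exceeds $1/\sqrt5$, contradicting \eqref{Eq:Cos}.

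Otherwise, since $s<2$, Lemma~\ref{Lem:Gap} shows that $\mu_u^{\pm1}$ moves a point of $V'_u$ to a center. Then $1/(c'^2-1)\le s$, so $c'=c$. The claim now applies to this triple and gives $m_u=sc<2c$. Thus $\sin(\theta_2+\theta_3)=1/(2c^2-2)$. By \eqref{Eq:Cos}, $6<4c^2<6.08$. By \eqref{Eq:List}, each of the pairs $\{n_1,n_2\}$ and $\{n_3,n_4\}$ is $\{5,8\}$, and $4c^2>6.03$. For these tiles Lemma~\ref{Lem:Metric}(1) gives $\sin(\theta_2+\theta_3)>0.99$, so $4c^2<6.03$. This is a contradiction.
\end{proof}

\subsection{Two rectangular lattices}

\begin{proof}[Proof of Theorem~\ref{Thm:Rigid}]
By Lemma~\ref{Lem:Extremal}(1), there is an extremal triple with $c'\le c$. By Proposition~\ref{Prop:Invariant} and Lemma~\ref{Lem:Rect}, we may write $V=a\Z+ib\Z$ and $\tau=a$. Then $4c^2=a^2+b^2$ and $s=m'/a$. Every $t\in V$ has $m_t=2c$.

We claim that $\mu_t$ preserves $V'_t$. If $c'=c$, this is Proposition~\ref{Prop:Invariant}. Suppose $c'<c$. The $\mu_t$--translates of $V'_t$ satisfy $\lambda'(t,\cdot)\le s$. None is a center, since $s(c'^2-1)<1$. If $s<2$, Lemma~\ref{Lem:Gap} proves the claim. If $s\ge2$, then $a=1$, $c'\ge1$, and $s<2c<\sqrt5$. Measured by $\cH'$, the translation $\mu_t$ has squared length $4c^2/s^2\in(1,5/4)$. By Lemma~\ref{Lem:Metric}(5), it cannot move a point of $V'_t$ to the midpoint of a side of length $\sqrt2$. Again Lemma~\ref{Lem:Gap} proves the claim.

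By Lemma~\ref{Lem:Rect}, the cell of $\cH'$ at the crossing of $p$ with $t$ is an $a'\times b'$ rectangle, with $2c=sa'$ and $2c'=sa$. The angle between $\mu_t$ and $\mu_p'$ has cosine $a/2c$ in one rectangle and $a'/2c'$ in the other. Hence
\[
a'=a,\qquad b'=b,\qquad c'=c,\qquad s=2c/a .
\]

Now count the rows of $V'$ between two consecutive horizontal lines of $V$. Measured by $\cH'$, these lines are $sb$ apart. Since $m'=2c$, each zigzag between them has sides $x_j,y_j$ with $x_j^2+y_j^2=a^2+b^2$, and has height $x_jy_j/2c$. The first and last zigzags have sides $a,b$, and they are distinct because $sb>ab/2c$. Dividing by $ab/2c$ gives
\[
b^2/a^2=1+\sum_j x_jy_j/ab,
\]
where the sum is over the remaining zigzags. It is nonempty, since $a\ne b$ by Lemma~\ref{Lem:Extremal}(4). As $1/2<x_j/y_j<2$, we have $x_jy_j>0.4(a^2+b^2)\ge0.8ab$. So $b^2>1.8a^2$ and $a\in\{1,\sqrt2\}$.

If $a=\sqrt2$, then $x_j^2+y_j^2>5$, so $x_j,y_j\ge a$. Then $x_jy_j\ge ab$ and $b^2\ge4$, which is impossible.

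If $a=1$, then $b^2\notin\Z$, because $c^2>3/4$ and $c\ne1$. So some pair $\{x_j,y_j\}$ differs from $\{1,b\}$. By \eqref{Eq:List} it is $\{\sqrt2,\phi\}$, and $b^2=1+\phi^2$. Every term of the sum is then $1$ or $\sqrt2\phi/b=1.20\ldots$, and such terms cannot add up to $\phi^2=2.61\ldots$. This contradiction proves the theorem.
\end{proof}

\begin{corollary}\label{Cor:Rigid}
Under the hypotheses of Theorem~\ref{Thm:Rigid}, $T$ and $T'$ are isometric.
\end{corollary}

\begin{proof}
By Lemma~\ref{Lem:Power}, the packing determines each $V_p$, and hence its Delaunay sides. A side of length $2\cos(\pi/n)$ determines a regular ideal $n$--gon with a vertex at $p$. So the packing determines all faces, and therefore the polyhedron $C$. Finally, $C$ determines the combinatorics of $T$, which determines its geometry by \eqref{Eq:Angles}.
\end{proof}

\section{Links in the thickened torus}\label{Sec:Torus}

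In this section all tilings are Euclidean and non-arithmetic, so they contain both squares and other tiles. Call $T$ \emph{branched} if it has a vertex of type $[3,4,6,4]$.

\begin{lemma}\label{Lem:Dichotomy}
If $T$ is not branched, it is a strip tiling. If $T$ is branched, it contains no line of edges, and no two triangles or two hexagons share an edge.
\end{lemma}

\begin{proof}
Suppose $T$ contains a line. Along either side, the tiles are all squares, or they alternate between triangles and hexagons. In the second case, the far vertex of each triangle has type $[3,6,3,6]$. So the line bounds an $\sS$--strip or an $\sH$--strip on each side. By induction $T$ is a strip tiling, and it is not branched.

If $T$ is not branched, the boundary between the squares and the other tiles is straight at every vertex, so it contains a line. An edge between two triangles or two hexagons ends at vertices of type $[3,3,6,6]$, so it also extends to a line.
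\end{proof}

\subsection{Sliding strips}
The next proof cuts the exterior into blocks governed by the Farey graph. Blocks with determinant $1$ were used by Pinsky, Purcell, and Rodr\'iguez-Migueles \cite{PPR} to build arithmetic links.

\begin{prop}\label{Prop:Slide}
Strip tilings with the same word give commensurable manifolds.
\end{prop}

\begin{proof}
Up to commensurability, we may assume that $G_0$ is generated by the horizontal translation by $2$ and one other translation. Then the complement of the non-horizontal strands fibers over the circle. The fiber $\Sigma$ is an annulus with two punctures, that is, a four-punctured sphere. Each horizontal strand is an essential curve in a fiber. Cutting $M$ along these fibers gives one block for each strip.

We find the slopes of the two curves bounding a block. Put the punctures at $(0,0)$ and $(1,0)$ in $(\R/2\Z)\times(-1,1)$. A horizontal strand is one of the graphs $\pm\frac12\cos\pi x$. These two curves and the segment joining the punctures have slopes $0,1,\infty$ in suitable coordinates. Across an $\sS$--strip the two graphs are exchanged, so the slopes are $0$ and $1$. Across an $\sH$--strip they are exchanged, and there is also a half twist along the segment. So the second slope is $0$ or $2$. It is not $0$, since $M$ contains no essential annulus. Thus the two slopes have determinant $1$ for $\sS$, and $2$ for $\sH$.

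Write $\Sigma=(\R^2\smallsetminus\Z^2)/\langle2\Z^2,\pm1\rangle$. Take the monodromy to be affine, and take each curve to be straight and midway between punctures. Passing from $2\Z^2$ to $\Z^2$ in every fiber gives an orbifold that is $4$--fold covered by $M$. Its blocks depend only on the letters, because $PSL_2(\Z)$ is transitive on ordered pairs of slopes of determinant $1$, and on those of determinant $2$.

Two gluings of adjacent blocks differ by a shear $(x,y)\mapsto(x+jy,y)$ fixing the common slope. The fiber minus the curve is a quotient of the punctured band $|y|<1/2$. There the shear is equivariantly isotopic to the identity. So the orbifold depends only on the cyclic sequence of letters in a period. For two tilings with the same word, choose periods containing equally many strips. The orbifolds are then homeomorphic, and Mostow--Prasad rigidity finishes the proof.
\end{proof}

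\subsection{Galois conjugation as a folding map}
The bipyramids over triangles, squares, and hexagons consist of two regular ideal tetrahedra, one regular ideal octahedron, and six regular ideal tetrahedra, respectively. Let $\cT$ be the resulting tiling of $\HH^3$. The standard horoballs have disjoint interiors and are tangent along the edges of $\cT$. Moreover, $\cT$ is the canonical decomposition determined by $\cH$; see \cite[Theorem 1.4]{FKK} and \cite{Mixed}. Each horosphere is tiled by unit squares and triangles.

A \emph{fold} is a face between a tetrahedron and an octahedron. Around a crossing arc, or an edge from a strand to an apex, four bipyramids occur in the same cyclic order as the tiles at the corresponding vertex. Such an edge lies on four folds for type $[3,4,6,4]$, on two coplanar folds for type $[3,4,4,6]$, and on none otherwise. For a strip tiling, the folds therefore form disjoint planes.

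Let $\cO=\Z[e^{\pi i/6}]$, and put a face of $\cT$ at $\infty,0,1$. A vector $(\alpha,\beta)\in\C^2$ represents the horoball at $\alpha/\beta$ of diameter $|\beta|^{-2}$. Every $H_p$ is represented by a primitive vector $v_p\in\cO^2$, with
\[
\lambda(p,q)=|\det(v_p,v_q)|^2,
\]
and the determinant is a root of unity along every edge. Indeed, after rescaling by roots of unity, a face has vectors $v,w,v+w$. The other vertices of an adjacent tetrahedron lie in the $\Z[e^{\pi i/3}]$--span of $v,w$, and those of an adjacent octahedron lie in the $\Z[i]$--span. The claim follows by induction, as does $\pi_1M\subset PGL_2(\cO)$. Compare \cite[Section 3]{Mixed}.

Let $\sigma$ be the automorphism with $\sigma(i)=i$ and $\sigma(\sqrt3)=-\sqrt3$. The assignment $v_p\mapsto\sigma v_p$ sends each polyhedron of $\cT$, with its horoballs, to an isometric one. It preserves the orientation of octahedra and reverses that of tetrahedra. So it defines an equivariant piecewise isometry $\Phi\colon\HH^3\to\HH^3$, which is creased exactly along the folds.

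For a cusp $p$, let $E_p$ be the supremum of $\sigma(|\ell|^2)/|\ell|^2$, over the nonzero translations $\ell$ of $\partial H_p$ in $\pi_1M$. This is unchanged in finite covers.

\begin{lemma}\label{Lem:Fold}
The following hold.
\begin{enumerate}
\item $\sigma(\lambda(p,q))\le\lambda(p,q)$. For a strip tiling, equality holds exactly when no fold plane strictly separates $p$ from $q$.
\item $E_p\le1$, with equality exactly when all folds at $p$ meet $\partial H_p$ in parallel segments.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi$ preserves lengths of paths, and sends small horospheres to the corresponding horospheres. This gives the inequality in (1). Equality holds when the geodesic from $p$ to $q$ maps to a geodesic. For a strip tiling, that happens exactly when it crosses no fold plane.

On $\partial H_p$, the map $\Phi$ induces a piecewise isometry $\Phi_p$ of the plane. Let $B$ be the average of its derivative over the cusp torus. Then $B$ sends each translation to its Galois conjugate, so $E_p=\|B\|^2\le1$. Equality holds exactly when $D\Phi_p(e)$ is constant for some unit vector $e$. This means that $e$ is parallel to every crease.
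\end{proof}

Now suppose two of these manifolds are commensurable. Comparing the lengths of a common translation shows that $s_p^2\in\Q(\sqrt3)$ is totally positive. Define $\kappa_p>0$ by $\kappa_p^2=\sigma(s_p^2)/s_p^2$. By \eqref{Eq:Scale},
\begin{equation}\label{Eq:Kappa}
E_p'=\kappa_p^2E_p,\qquad
\frac{\sigma(\lambda(p,q))}{\lambda(p,q)}=\kappa_p\kappa_q\,\frac{\sigma(\lambda'(p,q))}{\lambda'(p,q)} .
\end{equation}

\begin{prop}\label{Prop:Word}
If $M(L)$ and $M(L')$ are commensurable and $T'$ is a strip tiling, then $T$ is a strip tiling with the same word.
\end{prop}

\begin{proof}
Every $E_p'$ equals $1$, so every $\kappa_p\ge1$. Along an edge of $\cT'$, equation \eqref{Eq:Kappa} and Lemma~\ref{Lem:Fold}(1) give $\kappa_p\kappa_q\le1$. So $\kappa_p=E_p=1$ for all $p$. Taking $p$ to be an apex shows that $T$ is not branched.

By \eqref{Eq:Kappa} and Lemma~\ref{Lem:Fold}(1), the fold planes of $\cT$ and of $\cT'$ separate the same pairs of cusps. Each complementary region of either family is the convex hull of its cusps. So no plane of one family meets the interior of a region of the other, and the two families coincide.

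At a cusp on a fold plane, the folds cut the horosphere into bands. There are two types of such cusps.
\begin{itemize}
\item Type I is an apex or a non-horizontal strand. A maximal run $\sS^j$ in the word gives a band of width $j$, and a run $\sH^j$ gives one of width $j\sqrt3$. For a strand this follows from Lemma~\ref{Lem:Rows}(2), since $m_p=2$ and the rows are $1$ or $\sqrt3/2$ apart. The widths determine the word.
\item Type II is a horizontal strand between strips of different kinds. Every edge of $\cT$ at this cusp lies on a fold plane, so the widths alternate between $1$ and $\sqrt3/2$.
\end{itemize}
Every fold has two vertices of type I and one of type II.

Fix a fold plane $P$, and let $s$ be the maximum of $s_p^{\pm1}$ over its cusps. If $s=1$, a type I cusp of $T$ has the same widths for $T'$. So it has type I for $T'$, and the words agree.

Suppose $s>1$, say $s_p=s$. As in Lemma~\ref{Lem:Extremal}(1), every $\cT$--neighbor $t$ of $p$ on $P$ has $s_t=1/s$. Every $\cT'$--neighbor of such a $t$ on $P$ has factor $s$. No band is narrower than $\sqrt3/2$. So a cusp with factor $1/s$ has type I for $T$, and a cusp with factor $s$ has type I for $T'$. It follows that $p$ has type II for $T$ and type I for $T'$, while the reverse holds for $t$. Both words therefore have widths alternating between $s$ and $s\sqrt3/2$, and they agree.
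\end{proof}

\begin{prop}\label{Prop:Branched}
If $M(L)$ and $M(L')$ are commensurable and both tilings are branched, then $\cH=\cH'$, and $T$ and $T'$ are isometric.
\end{prop}

\begin{proof}
Let $\epsilon=2+\sqrt3$, the fundamental unit of $\Z[\sqrt3]$. By Lemma~\ref{Lem:Rows}(2), every strand has $m_p^2\in\{3,4,\epsilon\}$. If $m_p^2=\epsilon$, then every vertex on the strand meets the tiles $\{3,4,4,6\}$. Both strands through a $[3,4,6,4]$ vertex are of this kind.

The orientation-preserving commensurator $\Gamma^+$ permutes the cusps, so it lies in $PGL_2(\Q(i,\sqrt3))$. Consider its action on the Bruhat--Tits tree at a prime of $\cO$. The orbits are finite, so there is a fixed point. In a suitable basis of $\cO^2$, the two meridians at a $[3,4,6,4]$ crossing are upper and lower unipotent matrices with unit off-diagonal entries. Their only common fixed point is the vertex $[\cO^2]$. So this vertex is the unique fixed point of $\Gamma^+$, and the same holds for the lattice defined by $\cH'$.

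Thus the two lattices are homothetic at every prime, and $\lambda(p,q)/\lambda'(p,q)$ is always a unit. By \eqref{Eq:Scale}, $s_ps_q\in\epsilon^{\Z}$ for $p\ne q$. Hence $s_p^2\in\epsilon^\Z$ for all $p$.

Suppose $\cH\ne\cH'$, say $s_p>1$. Choose a $\cT$--neighbor $t$ of $p$ that is not an apex. Then $s_t^2=\epsilon^{-j}$ with $j\ge1$. By \eqref{Eq:Kappa},
\[
1\ge E'_t\ge\epsilon^{2j}\,\sigma(m_t^2)/m_t^2 .
\]
So $m_t^2=\epsilon$ and $j=1$. Every cell of $V_t$ has area $\epsilon/2$. Measured by $\cH'$, a common cusp torus at $t$ therefore has rational area, and so it contains no triangles. Thus $t$ belongs to a strand of $T'$ all of whose vertices have type $[4,4,4,4]$. This strand is a line, contradicting Lemma~\ref{Lem:Dichotomy}. Hence $\cH=\cH'$ and $\cT=\cT'$.

Let $p$ be an apex of $T$. The tiling of $\partial H_p$ is $T$, with every hexagon cut into six triangles. It has a vertex on four folds and a vertex on none. This cannot happen at a strand of $T'$: a vertex on four folds forces $m_p'^2=\epsilon$, and then every vertex lies on a fold. So $p$ is an apex of $T'$.

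Thus $T$ and $T'$ have the same squares. Consider a maximal edge-connected union of the other tiles. Its boundary contains no line, so it has a corner. The angle there determines whether the corner tile is a triangle or a hexagon. By Lemma~\ref{Lem:Dichotomy}, triangles and hexagons alternate across edges, so all the remaining tiles are determined. Hence $T=T'$.
\end{proof}

\section{Proofs of the main theorems}\label{Sec:Proofs}

Theorem~\ref{Thm:Arith} was proved in Section~\ref{Sec:Arith}.

\begin{proof}[Proof of Theorem~\ref{Thm:Comm}]
Suppose $T$ and $T'$ are isometric. The lifted links in $\mathbb X\times I$ then agree up to reflection of $I$. The two groups $G_0$ have finite index in the symmetry group of $T$, so their intersection gives a common finite cover. In case (2), commensurability is Proposition~\ref{Prop:Slide}.

The arithmetic tilings are listed in Theorem~\ref{Thm:Arith}. By \cite{FKK}, \cite{CKP}, and Proposition~\ref{Prop:J27}, the invariant trace fields in cases (3), (4), (5) are $\Q(i)$, $\Q(\sqrt{-2})$, $\Q(\sqrt{-3})$. The remaining tiling $[4,6,4,6]$ has field $\Q(\sqrt{-6})$. This settles both directions for arithmetic manifolds.

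Finally, suppose the manifolds are commensurable and non-arithmetic. By Proposition~\ref{Prop:Separate}, either both tilings are Euclidean or neither is. If neither is, Corollary~\ref{Cor:Rigid} gives (1). If both are, Lemma~\ref{Lem:Dichotomy} and Propositions~\ref{Prop:Word} and~\ref{Prop:Branched} give (1) or (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Packing}]
For $g\in\Gamma$, the packing $g\cH$ is the standard packing of the conjugate group $g(\pi_1M)g^{-1}$. By Theorem~\ref{Thm:Rigid} or Proposition~\ref{Prop:Branched}, $g\cH=\cH$. Conversely, the symmetry group of $\cH$ is discrete and contains the lattice $\pi_1M$, so it lies in $\Gamma$.
\end{proof}

\end{document}
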